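\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\one{\mathbf{1}}
\def\vp{\varepsilon}

\title{Height of splay trees under random operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the splay trees of Sleator and Tarjan under random input. We prove that after any sequence of random insertions, accesses and deletions which leaves $n$ keys, the height is of order $\log n$ with high probability. The logarithmic cost of splaying, known in the amortised sense, thus holds for individual operations. For accesses drawn from an arbitrary distribution $p$, we show that each key $v$ has depth $O(\log(2/p_v))$ in the long run, with an exponential tail. In the uniform case, we locate the mean depth between $(1+\vp)\log_2 n$ and $2.39\log_2 n$. We also show that, for an arbitrary sequence of requests, a random order of the keys suffices to keep the height polylogarithmic. The logarithmic bounds come from the joint Laplace transform of local counts of nodes which distant operations cannot increase.
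\end{abstract}

\section{Introduction}

Binary search trees are among the most studied random trees, and their height governs the cost of the slowest search. When $n$ keys are inserted in a uniformly random order without any rebalancing, the height is equivalent in probability to $4.311\ldots\log n$ \cite{Dev86}. This balance is fragile: the experiments and heuristics of \cite{Epp83,CM89} indicate that a long sequence of random insertions and deletions can destroy it.

Splay trees, introduced in \cite{ST85}, store no balance information and restructure themselves after each operation. Let us recall how they work. All our trees are finite binary search trees with distinct real keys, and we identify a node with its key. A node is counted among its own ancestors and descendants. The depth $d_T(v)$ of $v$ in $T$ is its number of strict ancestors, and the height $H(T)$ is the largest depth. To \emph{rotate} a node is to exchange it with its parent while preserving the order of the keys. To \emph{splay} a node $x$ is to repeat the following step until $x$ is the root. Here $y$ denotes the current parent of $x$, and $g$ the parent of $y$.
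\begin{itemize}
\item Zig: if $y$ is the root, rotate $x$.
\item Zig-zig: if $g<y<x$ or $x<y<g$, rotate $y$ and then rotate $x$.
\item Zig-zag: otherwise, rotate $x$ twice.
\end{itemize}
There are three \emph{operations}. An \emph{access} to $x$ splays $x$. An \emph{insertion} adds $x$ as a leaf and splays it. A \emph{deletion} splays $x$, removes it, and joins its two subtrees. If the left one is non-empty, this is done by splaying its largest key within it and attaching the right subtree to that key.

Theorem 1 of \cite{ST85} states that $m$ accesses to a tree with $n$ keys cost $O((m+n)\log n)$ in total. Their Theorem 2, the static optimality theorem, bounds the total cost in terms of the entropy of the access frequencies. Much finer results have been obtained since then, including the recent proof that splay trees are almost dynamically optimal \cite{CHH26}. Randomised versions of splaying were analysed in \cite{Fur99,AK02}, and splay trees on randomly ordered keys in \cite{Iac05}. All these results concern the total cost of a sequence. Some restriction of this kind is necessary, since accessing the keys in increasing order turns the tree into a path. Logarithmic worst-case cost can be enforced \cite{BCFL12}, but by changing the data structure.

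This leaves the basic question of whether splay trees themselves stay balanced on random input. Amortised bounds say little about it. Under uniform accesses, they bound the expected sum of the depths in the stationary regime by $O(n\log n)$. Since this sum is at least $H(T)^2/2$, the expected height is $O(\sqrt{n\log n})$. We are not aware of a better earlier bound.

\paragraph{Main results.} We answer this question in the following model of \emph{random operations}. Fix a word of length $m$ on the alphabet $\{\text{insert},\text{access},\text{delete}\}$ which never asks for an access or a deletion when no key is present. Start from the empty tree $T_0$ and perform these operations in order to obtain $T_1,\dots,T_m$. Each insertion uses a new independent uniform key in $[0,1]$. Each access or deletion uses a key chosen uniformly among those present, independently of the past. Throughout, $\log$ is the natural logarithm.

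\begin{theorem}\label{th height}
For every $A>0$, there exists $C>0$ such that, for every word which leaves $n\ge 2$ keys in the tree,
\[
\P\left(H(T_m)>C\log n\right)\le n^{-A}.
\]
In particular, $\E(H(T_m))=\Theta(\log n)$, uniformly in the word and in its length.
\end{theorem}

The theorem includes the tree built by inserting a uniform random permutation. By a union bound, it also shows that, with high probability, every one of polynomially many random operations on a tree of size of order $n$ costs $O(\log n)$.

Our second result is a form of static optimality which holds for each key separately. The keys are now $1,\dots,n$, the initial tree $T_0$ is arbitrary, and $T_t$ is obtained from $T_{t-1}$ by accessing a random key $x_t$. Let $(p_v)_{1\le v\le n}$ be a probability vector with $p_*=\min_v p_v>0$. We assume that, for some $\sigma\in(0,1]$,
\begin{equation}\label{eq source}
\sigma p_v\le \P(x_{t+1}=v\mid x_1,\dots,x_t)\le p_v/\sigma \qquad\text{for all $t\ge0$ and all $v$.}
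\end{equation}
Independent accesses with law $p$ correspond to $\sigma=1$. When $\sigma<1$, an adversary who sees the tree may bias each access.

\begin{theorem}\label{th depth}
There is an absolute constant $C$ such that, under \eqref{eq source}, for every key $v$, every $m\ge1$ and every $s\ge0$,
\[
\P\left(d_{T_m}(v)\ge \frac{C}{\sigma^2}\max\left(1,\frac1{mp_*}\right)\left(\log\frac2{p_v}+s\right)\right)\le e^{-s}.
\]
\end{theorem}

\begin{remark}
For independent uniform accesses, a union bound gives $H(T_m)=O((1+n/m)\log n)$ with high probability. Thus $n$ random accesses balance any initial tree. This order is sharp for $\sqrt n\le m\le n$. Indeed, let $k=\lfloor n\log n/(3m)\rfloor$ and let $T_0$ contain $\lfloor n/(k+1)\rfloor$ disjoint subtrees which are paths on $k$ nodes. Each of them receives no access with probability $(1-k/n)^m\ge n^{-1/3-o(1)}$, in which case it stays intact. These events are pairwise negatively correlated, so one of them occurs with high probability by Chebyshev's inequality.
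\end{remark}

Under independent uniform accesses, $(T_t)$ is a Markov chain with a unique stationary law (see Subsection \ref{subsec mean}). Let $\mu_n$ be the expected depth of a uniform key under this law, which is also the long-run number of rotations per access. The access lemma of \cite{ST85} gives $\mu_n\le3\log_2n+1$. We lower this constant, and show that splaying does not reach the constant $1$ of a perfectly balanced tree.

\begin{theorem}\label{th mean}
There exists $\vp>0$ such that, as $n\to\infty$,
\[
(1+\vp)\log_2n-O(1)\le\mu_n\le(1+2\log2)\log_2n+O(1).
\]
\end{theorem}

Finally, we may ask what remains when the requests are arbitrary and only the order of the keys is random, as in \cite{Iac05}. This is the situation when items are compared through a random hash function. Fix any sequence of $m$ items, with repetitions allowed, and give the distinct items independent uniform keys in $[0,1]$. Starting from the empty tree, insert each item at its first request and access it at its later requests.

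\begin{theorem}\label{th general}
For every $A>0$, there exists $C>0$ such that, for every sequence of $m\ge3$ requests,
\[
\P\left(\max_{1\le t\le m}H(T_t)>C(\log m)^2\log\log m\right)\le m^{-A}.
\]
\end{theorem}

\paragraph{A related self-adjusting rule.} The closest earlier results concern the move-to-root rule of \cite{AM78,Bit79}, which simply rotates the accessed key until it is the root. Once every key has been accessed, the tree depends only on the order of the last accesses. For independent accesses it is then a weighted random binary search tree. The ancestors of a key are records of a random sequence, which gives bounds of the type of Theorem \ref{th depth}; see \cite{AM78,SA96}. Splaying has no such description. A zig-zig step raises a node which was not requested, and the set of raised nodes depends on the parity of distances along the search path. As a result, an operation can alter the shape of the tree on a small set of keys far from the requested one.

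\paragraph{Techniques.} We split the ancestors of a key according to their distance to that key, on a dyadic scale. For each interval in this decomposition, we count the nodes of the interval having a descendant beyond one of the two neighbouring intervals. It matters that both sides are counted together. Distant operations can transfer nodes from one side to the other, but they cannot increase the total. A nearby operation adds a bounded amount to it, and halves it with probability bounded away from zero. The bounded increase comes from the well-known fact that a splay gives each node at most two new ancestors, a locality property whose role in amortised analysis is studied in \cite{Sub96,CGKMS15}. The counts at different scales are dependent and evolve at very different speeds. We control them through a triangular system of inequalities for the Laplace transforms of their partial sums.

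The upper bound of Theorem \ref{th mean} uses the sum-of-logarithms potential of \cite{ST85}, whose variation we average over the requested key. Theorem \ref{th general} follows from a deterministic comparison with binary search trees built without rebalancing.

\paragraph{Further directions.} We determine the order of the height but not its constant, and we have made no attempt to optimise $C$. We do not know whether $\mu_n/\log n$ converges, nor whether the height divided by $\log n$ converges in the stationary regime or under random insertions. We also do not know whether the bound of Theorem \ref{th general} can be lowered to $O(\log m)$.

\paragraph{Outline.} Section \ref{sec windows} defines the local counts and bounds their Laplace transform. Section \ref{sec random} treats random operations. We prove Theorem \ref{th depth} in Subsection \ref{subsec depth}, Theorem \ref{th mean} in Subsection \ref{subsec mean} and Theorem \ref{th height} in Subsection \ref{subsec main}. Arbitrary requests and Theorem \ref{th general} are the subject of Section \ref{sec general}.

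\section{Windows and Laplace transform}\label{sec windows}

We will constantly use that the descendants of a node form a set of consecutive keys. We begin by describing the effect of one splay. In a zig-zig step, we say that the parent $y$ is \emph{promoted}, that the grandparent $g$ is \emph{demoted}, and that they are \emph{partners}.

\begin{lemma}\label{lem splay}
Let $T'$ be obtained from $T$ by splaying $x$. Write $D(u)$ and $D'(u)$ for the sets of descendants of $u$ in $T$ and $T'$. If $u$ is not an ancestor of $x$ in $T$, then its subtree is unchanged. If $u<x$ is an ancestor of $x$ in $T$, then
\[
D'(u)=\begin{cases}
D(u)\cap(-\infty,y)&\text{if $u$ is demoted, with partner $y$,}\\
D(g)\cap(-\infty,x)&\text{if $u$ is promoted, with partner $g$,}\\
D(u)\cap(-\infty,x)&\text{otherwise.}
\end{cases}
\]
If the ancestors $u<x$ which are not demoted are listed in increasing order, then in $T'$ each is the right child of the previous one. The symmetric statements hold for $u>x$. Finally, every key gains at most two ancestors.
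\end{lemma}

\begin{proof}
The steps treat the strict ancestors of $x$ in consecutive pairs, from the bottom up, possibly with a last single node. The set of descendants of such an ancestor changes only in the step which treats it.

If $u<x$ is treated by a zig or a zig-zag, it becomes the left child of $x$. It keeps its left subtree and receives the current left subtree of $x$ as its right subtree. In a zig-zig with $g<y<x$, the node $y$ becomes the left child of $x$ and receives the current left subtree of $x$ as its right subtree. The node $g$ becomes the left child of $y$, keeps its left subtree and receives the former left subtree of $y$. A step which treats no key smaller than $x$ leaves the left subtree of $x$ unchanged. This gives the description of $T'$.

In particular, only $x$ and the promoted nodes gain descendants. A promoted node $y$ with partner $g$ gains $D(g)\setminus D(y)$. These sets are disjoint for different steps, because the sets $D(u)$ are nested along the path to $x$. So the new ancestors of a key are at most $x$ and one promoted node.
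\end{proof}

We say that a tree $T'$ with the same keys as $T$ is obtained by a \emph{lift of $x$} if the following three conditions hold: its root is $x$, the nodes which are not ancestors of $x$ in $T$ keep their descendants, and every key gains at most two ancestors. By Lemma \ref{lem splay}, a splay is a lift.

A \emph{window} is a quadruple $W=(a_1,a_2,a_3,a_4)$ with $-\infty\le a_1\le a_2\le a_3\le a_4\le\infty$. Its \emph{core} is $[a_2,a_3]$, its \emph{left guard} is $[a_1,a_2]$ and its \emph{right guard} is $[a_3,a_4]$. For a tree $T$, we set
\begin{align*}
L_W(T)&=\{u\in T\cap[a_2,a_3];\ u\text{ has a descendant}\le a_1\},\\
R_W(T)&=\{u\in T\cap[a_2,a_3];\ u\text{ has a descendant}\ge a_4\},\\
X_W(T)&=|L_W(T)\cup R_W(T)|.
\end{align*}
In the next two lemmas we write $L,R,X$ for these quantities in $T$, and $L',R',X'$ for those in $T'$. The left guard is called \emph{active} if $|L|\ge|R|$, and the right guard is called active if $|R|\ge|L|$. A node of $L\cap R$ is an ancestor of every key of the core, so there is at most one such node. Hence
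\begin{equation}\label{eq half}
\min(|L|,|R|)\le\frac{X+1}2.
\end{equation}

\begin{lemma}\label{lem lift}
Let $T'$ be obtained from $T$ by a lift of $x$.
\begin{enumerate}[(i)]
\item We have $|L'\setminus L|\le2$ and $|R'\setminus R|\le2$.
\item If $x$ is in the left guard, then $X'\le|R|+3$. If $x$ is in the right guard, then $X'\le|L|+3$.
\item If $x\notin(a_1,a_4)$, then $X'\le X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If no key is at most $a_1$, then $L'$ is empty. Otherwise, let $v$ be the largest such key. In both trees, a key of the core has a descendant at most $a_1$ if and only if it is an ancestor of $v$. Since $v$ gains at most two ancestors, we get $|L'\setminus L|\le2$. The case of $R$ is symmetric.

Suppose that $x\in[a_1,a_2]$. Every key of the core other than $x$ is in the right subtree of the root $x$ of $T'$, so all its descendants exceed $a_1$. Thus $L'\subset\{x\}$, and $X'\le1+|R'|\le|R|+3$. The right guard is symmetric.

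Finally, suppose that $x\notin(a_1,a_4)$. A key of the core whose descendants change is an ancestor of $x$ in $T$, so it belongs to $L\cup R$. Therefore $L'\cup R'\subset L\cup R$.
\end{proof}

We now pass from lifts to the three operations.

\begin{lemma}\label{lem operation}
Let $T'$ be obtained from $T$ by an operation on the key $x$. In the case of an insertion, assume that $a_1<a_2$ and $a_3<a_4$.
\begin{enumerate}[(i)]
\item We have $X'\le X+8$.
\item If $x$ is in a guard which is active for $T$, then $X'\le X/2+8$.
\item If $T$ has a key in $(x,a_1]$ or in $[a_4,x)$, then $X'\le X$. For an access, it suffices that $x\notin(a_1,a_4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an access, Lemma \ref{lem lift} and \eqref{eq half} give the three statements with $4$ in place of $8$.

A deletion begins with an access to $x$. If $x$ has a predecessor $y$, we next splay $y$ within the left subtree of $x$ and rotate it above $x$. This is a lift of $y$. The node $x$ now has no left child, and replacing it by its right subtree yields $T'$. This last change gives no node a new descendant. The lift of $y$ adds at most $4$ to the count, which proves (i) and (ii). Under the assumption of (iii), both $x$ and $y$ are outside $(a_1,a_4)$, so neither lift increases the count.

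For an insertion, let $T^+$ be the tree $T$ with the new leaf $x$. If $a_1<x<a_4$, the sets $L$ and $R$ are the same in $T^+$ as in $T$, and we are back to the case of an access. By symmetry, it remains to treat $x\le a_1$. Then $R_W(T^+)=R$. If $T$ has a key in $(x,a_1]$, any ancestor of $x$ in the core is also an ancestor of that key. Hence $L_W(T^+)=L$, and Lemma \ref{lem lift}(iii) gives $X'\le X$. Otherwise, the root $x$ of $T'$ is its largest key not exceeding $a_1$, so that $L'$ is empty and $X'\le|R|+2$. This proves (i) and (iii). It also proves (ii), for which the only remaining case is $x=a_1$.
\end{proof}

The next proposition turns these rules into a bound for many windows at once. It requires no independence between them and no comparison between their rates $q_j$.

\begin{proposition}\label{prop laplace}
Let $\mathcal J$ be a finite set and let $(X_j(t))_{t\ge0}$, $j\in\mathcal J$, be bounded non-negative processes adapted to a filtration $(\F_t)$. Let $\tau$ be a stopping time, let $K\ge1$, and let $q_j>0$ satisfy $\sum_jq_j\le1$. Assume that for each $t$ there are events $G_j\subset N_j$ in $\F_{t+1}$ such that the following holds on $\{t<\tau\}$:
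\begin{enumerate}[(a)]
\item the events $N_j$, $j\in\mathcal J$, are pairwise disjoint;
\item $\P(G_j\mid\F_t)\ge q_j$ and $\P(N_j\mid\F_t)\le Kq_j$;
\item $X_j(t+1)$ is at most $X_j(t)$ outside $N_j$, at most $X_j(t)+8$ on $N_j$, and at most $X_j(t)/2+8$ on $G_j$.
\end{enumerate}
Then, for all $\lambda\in[0,1/(40K)]$ and all $t\ge0$,
\[
\E\Big(e^{\lambda\sum_jX_j(t)}\one_{\tau\ge t}\,\Big|\,\F_0\Big)\le\prod_{j\in\mathcal J}\Big(2+e^{\lambda X_j(0)-q_jt/4}\Big).
\]
\end{proposition}

\begin{proof}
Let $Z_j(t)=e^{\lambda X_j(t)}\ge1$ and $\eta=e^{8\lambda}-1$, so that $\eta\le1/(4K)$. For $S\subset\mathcal J$, set
\[
\Pi_S(t)=\prod_{j\in S}Z_j(t)\qquad\text{and}\qquad\cL_S(t)=\E\left(\Pi_S(t)\one_{\tau\ge t}\mid\F_0\right).
\]
We work on $\{t<\tau\}$. By (c) and the inequality $\sqrt z\le z-(z-1)/2$,
\[
Z_j(t+1)\le Z_j(t)+\Delta_j,\qquad\text{where}\qquad\Delta_j=\eta Z_j(t)\one_{N_j}-\frac{Z_j(t)-1}2\one_{G_j}.
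\]
By (a), at most one $\Delta_j$ is non-zero, so that $\Pi_S(t+1)\le\Pi_S(t)+\sum_{j\in S}\Delta_j\Pi_{S\setminus\{j\}}(t)$. By (b),
\[
\E(\Delta_j\mid\F_t)\le\frac{q_j}4Z_j(t)-\frac{q_j}2(Z_j(t)-1)=-\frac{q_j}4Z_j(t)+\frac{q_j}2.
\]
Since $\{\tau>t\}\subset\{\tau\ge t\}$ and the coefficients below are non-negative, we obtain
\begin{equation}\label{eq triangular}
\cL_S(t+1)\le\Big(1-\sum_{j\in S}\frac{q_j}4\Big)\cL_S(t)+\sum_{j\in S}\frac{q_j}2\cL_{S\setminus\{j\}}(t).
\end{equation}

Put $b_j(t)=(1-q_j/4)^tZ_j(0)$. We show by induction on $t$ that $\cL_S(t)\le\prod_{j\in S}(2+b_j(t))$ for all $S$. This is clear for $t=0$. If it holds at time $t$, then \eqref{eq triangular} gives
\begin{align*}
\cL_S(t+1)&\le\Big(1-\sum_{j\in S}\frac{q_j}4\,\frac{b_j(t)}{2+b_j(t)}\Big)\prod_{j\in S}(2+b_j(t))\\
&\le\prod_{j\in S}\Big(1-\frac{q_j}4\,\frac{b_j(t)}{2+b_j(t)}\Big)(2+b_j(t))=\prod_{j\in S}(2+b_j(t+1)).
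\end{align*}
The proposition follows by taking $S=\mathcal J$.
\end{proof}

\section{Depths and height under random operations}\label{sec random}

We now apply Proposition \ref{prop laplace} to windows of geometrically increasing lengths. We first consider a fixed set of keys, for which the windows can be chosen once and for all from the law of the accesses.

\subsection{Depth of a given key}\label{subsec depth}

\begin{proof}[Proof of Theorem \ref{th depth}]
For $z\in(0,1]$, let $\kappa(z)$ be the key $u$ such that $p_1+\dots+p_{u-1}<z\le p_1+\dots+p_u$. Set $\kappa(z)=\infty$ for $z>1$. Conditionally on the accesses, let the $U_t$ be independent and uniform on the intervals $\kappa^{-1}(x_t)$. Let $\F_t$ be generated by $U_1,\dots,U_t$. Then $x_t=\kappa(U_t)$ and, by \eqref{eq source}, the conditional density of $U_{t+1}$ given $\F_t$ lies between $\sigma$ and $1/\sigma$ on $(0,1]$.

Let $\xi$ be the midpoint of $\kappa^{-1}(v)$, let $\delta=p_v/4$ and let $z_j=\xi+2^j\delta$ for $j\ge-1$. Note that $\kappa(z_{-1})=\kappa(z_0)=v$. For each $j\ge0$ with $z_j\le1$, define
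\[
W_j=(\kappa(z_{j-1}),\kappa(z_j),\kappa(z_{j+1}),\kappa(z_{j+2}))\qquad\text{and}\qquad X_j(t)=X_{W_j}(T_t).
\]
There are at most $k=\log_2(8/p_v)$ such windows, and their cores cover $[v,\infty)$. An ancestor of $v$ in the core of $W_j$ belongs to $L_{W_j}$, because $v\le\kappa(z_{j-1})$. So $v$ has at most $\sum_jX_j(m)$ larger ancestors in $T_m$.

Let $N_j$ be the event that $U_{t+1}\in(z_{j-1},z_{j+2})$. If the left guard of $W_j$ is active for $T_t$, let $G_j$ be the event that $U_{t+1}\in(z_{j-1},z_j)$. Otherwise, let $G_j$ be the event that $U_{t+1}\in(z_{j+1},z_{j+2})$. In the latter case $R_{W_j}(T_t)$ is non-empty, which forces $z_{j+2}\le1$. Thus condition (b) of Proposition \ref{prop laplace} holds with
\[
q_j=\sigma2^{j-1}\delta\qquad\text{and}\qquad K=7/\sigma^2.
\]
Condition (c) follows from Lemma \ref{lem operation}. Condition (a) holds when $j$ is restricted to one residue class modulo $3$. We take $\tau=\infty$ and
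\[
\lambda=\frac{\sigma^2}{280}\min(1,mp_*).
\]

For all keys $u$ in the core of $W_j$ except at most two, we have $\kappa^{-1}(u)\subset[z_j,z_{j+1}]$. Hence $X_j(0)\le2+2^j\delta/p_*$, and $\lambda X_j(0)\le1+q_jm/4$. If $S$ is the sum of the $X_j(m)$ over one residue class, Proposition \ref{prop laplace} therefore gives
\[
\E(e^{\lambda S})\le(2+e)^k\le e^{2k}.
\]

Reversing the order of the keys gives the same estimate for the smaller ancestors. Thus $d_{T_m}(v)$ is bounded by a sum of six such variables, and $\E(e^{\lambda d_{T_m}(v)/6})\le e^{2k}$ by convexity. Markov's inequality yields
\[
\P\left(d_{T_m}(v)\ge\frac6\lambda(2k+s)\right)\le e^{-s}.
\]
It remains to note that $2k\le9\log(2/p_v)$.
\end{proof}

\subsection{Mean depth}\label{subsec mean}

In this subsection the accesses are independent and uniform on $\{1,\dots,n\}$. By Lemma \ref{lem splay} and induction on $k$, accessing $1,\dots,k$ in this order makes $k$ the root, with the path $k-1,\dots,1$ as its left subtree. So one fixed tree can be reached from all the others, and the stationary law is unique.

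The \emph{weight} of a possibly empty subtree is its number of keys plus one. For a node $u$ of a tree $T$, let $\ell(u)$ and $r(u)$ be the weights of its left and right subtrees. Its own subtree then has weight $w(u)=\ell(u)+r(u)$. We also set
\[
\mathrm{e}(u)=w(u)\log w(u)-\ell(u)\log\ell(u)-r(u)\log r(u).
\]
By telescoping, and by counting the pairs made of a node and a strict descendant,
\begin{equation}\label{eq sums}
\sum_u\mathrm{e}(u)=(n+1)\log(n+1)\qquad\text{and}\qquad\sum_ud_T(u)=\sum_u(w(u)-2).
\end{equation}

For a strict ancestor $u$ of $x$, let $i_u=|x-u|$, and let $o_u$ be the weight of the subtree of $u$ on the side opposite to $x$. By Lemma \ref{lem splay}, after $x$ is splayed, the two subtrees of $u$ have weights
\begin{equation}\label{eq weights}
\begin{cases}
o_u\text{ and }o_y&\text{if $u$ is demoted, with partner $y$,}\\
o_g+o_u\text{ and }i_u&\text{if $u$ is promoted, with partner $g$,}\\
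o_u\text{ and }i_u&\text{otherwise.}
\end{cases}
\end{equation}
For partners $y$ and $g$, we have $i_g=o_y+i_y$. Write $T^x$ for the tree obtained by splaying $x$, and let $\Phi(T)=\sum_u\log w(u)$.

\begin{lemma}\label{lem potential}
For every tree $T$ on $\{1,\dots,n\}$,
\[
\sum_{x=1}^n\big(\Phi(T^x)-\Phi(T)\big)\le\Big(2+\frac1{\log2}\Big)(n+1)\log(n+1)-\sum_uw(u).
\]
\end{lemma}

\begin{proof}
By \eqref{eq weights},
\begin{equation}\label{eq variation}
\Phi(T^x)-\Phi(T)=\log\frac{n+1}{w(x)}+\sum_u\log\frac{o_u+i_u}{w(u)}+\sum_{(y,g)}\log\frac{o_g+o_y}{o_y+i_y}.
\end{equation}
Here $u$ runs over the strict ancestors of $x$, and $(y,g)$ over the pairs of partners. We sum each of the three terms over $x$. The first one gives $n\log(n+1)-\Phi(T)$.

For the second one, fix $u$ and drop it from the notation. By the concavity of the logarithm and the trapezoidal rule, the keys $x$ of its left subtree contribute
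\[
\sum_{i=1}^{\ell-1}\log\frac{r+i}w\le\int_r^w\log\frac sw\,ds+\frac12\log\frac wr\le r\log\frac wr-\ell+\frac12\log w.
\]
Adding the right subtree, the contribution of $u$ is at most $\mathrm{e}(u)-w(u)+\log w(u)$.

Each summand of the third term is at most $\log_+(o_g/i_y)$, where $\log_+=\max(\log,0)$. Fix $g$ and the side of $g$ on which $x$ lies. This determines $y$ and $o_g$. The distances $i_y$ which occur are distinct positive integers, bounded by the weight of the subtree of $g$ on that side. If $a\le b$ are the weights of the two subtrees of $g$, the contribution of $g$ is thus at most
\[
\int_0^a\log_+\frac bs\,ds+\int_0^b\log_+\frac as\,ds=a\Big(2+\log\frac ba\Big).
\]
We claim that this is at most $\mathrm{e}(g)/\log2$. With $z=b/a\ge1$, the claim reads
\[
2+\log z\le(1+z)\log_2(1+z)-z\log_2z.
\]
The two sides agree at $z=1$, and their derivatives satisfy $1/z\le\log_2(1+1/z)$ for $z\ge1$. This proves the claim. Adding the three contributions and using \eqref{eq sums} gives the lemma.
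\end{proof}

For the lower bound, let $\rho=\sqrt{8/7}$. We call a node $u$ \emph{unbalanced} if $\max(\ell(u),r(u))>\rho\min(\ell(u),r(u))$.

\begin{lemma}\label{lem unbalanced}
The number of pairs $(u,x)$ such that $u$ is a strict ancestor of $x$ in $T$ and $u$ is unbalanced in $T^x$ is at least $\frac14\sum_xd_T(x)-4n$.
\end{lemma}

\begin{proof}
At least $\frac12\sum_xd_T(x)$ pairs $(u,x)$ are such that $u$ is a strict ancestor of $x$ which is not demoted. We bound the number of those for which $u$ is not unbalanced in $T^x$.

Fix $u$ and one of its two subtrees, with $k$ keys. As $x$ runs over this subtree, $i_u$ runs over $1,\dots,k$. By \eqref{eq weights}, the other weight at $u$ in $T^x$ takes one of at most two values, which do not depend on $x$. For each value $o$, at most $1+(1-\rho^{-2})k=1+k/8$ integers in $[1,k]$ belong to $[o/\rho,\rho o]$. Summing over the two values and the two subtrees, we discard at most $4+(w(u)-2)/4$ pairs for this $u$. We conclude with \eqref{eq sums}.
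\end{proof}

\begin{proof}[Proof of Theorem \ref{th mean}]
Let $T$ have the stationary law and let $x$ be an independent uniform key. Then $T^x$ has the same law as $T$, and $\E(\sum_uw(u))=n(\mu_n+2)$. Taking expectations in Lemma \ref{lem potential} gives
\[
n(\mu_n+2)\le\Big(2+\frac1{\log2}\Big)(n+1)\log(n+1),
\]
which is the upper bound.

The trees $T$ and $T^x$ have the same expected number of unbalanced nodes, and only the ancestors of $x$ in $T$ can change status. Given $T$, a node $u$ is such an ancestor with probability $(w(u)-1)/n$. Therefore, by Lemma \ref{lem unbalanced},
\[
\E\Big(\sum_{u\text{ unbalanced in }T}w(u)\Big)\ge n\Big(\frac{\mu_n}4-4\Big).
\]
The ratio $\mathrm{e}(u)/w(u)$ is the entropy of the vector $(\ell(u),r(u))/w(u)$. It is at most $\log2$ for every node, and at most $(1-\gamma)\log2$ for unbalanced nodes, where $\gamma\in(0,1)$ is an absolute constant. By \eqref{eq sums},
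\[
(n+1)\log_2(n+1)\le n(\mu_n+2)-\gamma n\Big(\frac{\mu_n}4-4\Big).
\]
This is the lower bound, with $1+\vp=(1-\gamma/4)^{-1}$.
\end{proof}

\subsection{Proof of the main result}\label{subsec main}

We return to random insertions, accesses and deletions. The probability that an operation falls in a given guard now depends on the current keys. We therefore stop the process when the keys are too unevenly spread. Only the last $\lfloor n/2\rfloor$ operations will be used.

\begin{proof}[Proof of Theorem \ref{th height}]
Since $H(T_m)<n$, we may assume that $n$ is large in terms of $A$. Let $m'=\lfloor n/2\rfloor\le m$, and write $T'_t=T_{m-m'+t}$ for $0\le t\le m'$. Let $\F_t$ be the history up to $T'_t$. The number of keys of $T'_t$ is deterministic and lies in $[n/2,3n/2]$. We may choose the key of an access or a deletion by choosing its insertion time, independently of the values of the keys. So the keys of $T'_t$ are distributed as an independent uniform sample of $[0,1]$.

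Let $B=32(A+3)$, let $M=\lceil n/(B\log n)\rceil$, and divide $[0,1]$ into $M$ \emph{cells} of length $\delta=1/M$. We have $M\le n$ and $\frac B2\log n\le n\delta\le B\log n$. Almost surely, no key is an endpoint of a cell. Call a tree \emph{regular} if each cell contains between $n\delta/4$ and $3n\delta$ of its keys. Let $\tau$ be the first $t\le m'$ such that $T'_t$ is not regular, with $\tau=\infty$ if there is none. By Chernoff's inequalities and a union bound,
\begin{equation}\label{eq regular}
\P(\tau\le m')\le2n^2e^{-n\delta/16}\le2n^{-A-1}.
\end{equation}
On $\{t<\tau\}$, whatever the type of the next operation, its key $x$ falls in any given cell with conditional probability between $\delta/6$ and $6\delta$.

Fix a cell, let $\xi$ be its right endpoint and let $z_j=\xi+2^j\delta$ for $j\ge0$. For each $j\ge2$ with $z_j\le1$, define
\[
W_j=(z_{j-1},z_j,z_{j+1},z_{j+2})\qquad\text{and}\qquad X_j(t)=X_{W_j}(T'_t).
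\]
There are at most $\log_2n$ such windows. Let $v$ be a key of the cell and let $u>v$ be an ancestor of $v$. Either $u<z_2$, so that $u$ lies in one of five cells, or $u$ belongs to $L_{W_j}$ for some $j$. On $\{\tau>m'\}$, every key of the cell thus has at most
\begin{equation}\label{eq cover}
15B\log n+\sum_jX_j(m')
\end{equation}
larger ancestors in $T_m$.

We check the conditions of Proposition \ref{prop laplace} at a time $t<\min(\tau,m')$. Let $N_j$ be the event that $x\in(z_{j-2},z_{j+3})$. Let $G_j$ be the event that $x$ lies in the left guard of $W_j$ if this guard is active for $T'_t$, and in the right guard otherwise. In the latter case $R_{W_j}(T'_t)$ is non-empty, so the right guard is contained in $[0,1]$. Condition (b) therefore holds with
\[
q_j=2^{j-1}\delta/6\qquad\text{and}\qquad K=576.
\]
If $x\le z_{j-2}$, regularity provides a key of $T'_t$ in $(z_{j-2},z_{j-1})$. If $x\ge z_{j+3}$, then $z_{j+3}\le1$ and regularity provides a key in $(z_{j+2},z_{j+3})$. Hence Lemma \ref{lem operation}(iii) applies outside $N_j$. Together with parts (i) and (ii) of that lemma, this gives condition (c). Condition (a) holds within each residue class of $j$ modulo $5$.

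Take $\lambda=1/(40K)$. On $\{\tau>0\}$, we have $X_j(0)\le3n2^j\delta=36nq_j$, so that $\lambda X_j(0)\le q_jm'/4$. Let $S$ be the sum of the $X_j(m')$ over one residue class. By Proposition \ref{prop laplace},
\[
\E\left(e^{\lambda S}\one_{\tau>m'}\right)\le3^{\log_2n}\le n^2,
\]
and so
\begin{equation}\label{eq class}
\P\Big(\tau>m',\ S>\frac{A+4}\lambda\log n\Big)\le n^{-A-2}.
\end{equation}

The statement of Lemma \ref{lem operation} is symmetric in left and right, so the same argument with reflected windows bounds the number of smaller ancestors. We take a union bound in \eqref{eq class} over the $M$ cells, the two sides and the five classes. By \eqref{eq regular} and \eqref{eq cover},
\[
H(T_m)\le\Big(30B+\frac{10(A+4)}\lambda\Big)\log n
\]
outside an event of probability at most $12n^{-A-1}\le n^{-A}$. The statement on the expectation follows by taking $A=1$, since $\lfloor\log_2n\rfloor\le H(T_m)<n$.
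\end{proof}

\section{A polylogarithmic bound for arbitrary requests}\label{sec general}

We turn to Theorem \ref{th general}. The next request may now be determined by the past, so Proposition \ref{prop laplace} is no longer available. We use instead that zig-zig steps halve long one-sided paths. The argument is deterministic until the final step.

Let $x_1,\dots,x_m$ be a sequence of keys. The \emph{plain tree} of a sequence is obtained by inserting its terms as leaves, in order, ignoring repetitions and without any rotation. In a plain tree, a key $u$ lies on the search path of a real number $z$ if and only if $u$ is the first term of the sequence in the closed interval between $u$ and $z$. For $0\le s<m$, let $B_s^+$ be the plain tree of $x_{s+1},\dots,x_m$. For $1\le t\le m$, let $B_t^-$ be the plain tree of $x_t,x_{t-1},\dots,x_1$. We denote by $\Lambda$ the largest number of nodes on a path from the root in any of these $2m$ trees.

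We first replace insertions by accesses, by a standard observation (see for instance \cite{LT19}). Let $\widetilde T_0=B_0^+$ and let $\widetilde T_t$ be obtained from $\widetilde T_{t-1}$ by splaying $x_t$. By induction, the keys requested by time $t$ form the top part of $\widetilde T_t$, and this part is $T_t$. In each gap between them, the remaining keys form the plain tree of their future requests. Indeed, at its first request, a key is the root of the subtree in its gap, which is where it would be inserted as a leaf.

We say that a node is \emph{touched} at time $t$ if it is an ancestor of $x_t$ in $\widetilde T_{t-1}$. A node keeps its subtree as long as it is not touched. Setting
\[
h=2+\max_{1\le t\le m}H(T_t),
\]
we see that at most $h$ nodes are touched at each time. Given a set $J$ of consecutive keys, we say that $u\in J$ \emph{covers} $J$ at time $t$ if all the keys of $J$ are descendants of $u$ in $\widetilde T_t$. At each time, at most one key covers $J$.

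\begin{lemma}\label{lem cover}
Let $0\le s\le t\le m$ and let $J$ be a non-empty set of consecutive keys, none of which is requested during $(s,t]$. Then at most $1+\Lambda(2\log_2h+5)$ keys cover $J$ at some time in $[s,t]$.
\end{lemma}

\begin{proof}
All times in this proof belong to $[s,t]$. Call a node \emph{buried} if its descendants form a proper subset of $J$. A buried node is never touched again and does not cover $J$ from then on.

Call \emph{chain} a sequence $u_1<\dots<u_k$ of keys of $J$ such that each is the right child of the previous one and $\min J$ is not a descendant of $u_1$. We claim that at most $2\log_2k+2$ nodes of a chain cover $J$ from then on. None of them does so until $u_1$ is touched. Suppose that this happens through a request $x$. As $x$ is a descendant of $u_1$ outside $J$, we have $x>\max J$. So $u_1,\dots,u_k$ are consecutive on the path to $x$.

Apart possibly from $u_1$ and $u_k$, the splay groups these nodes in pairs $(u_i,u_{i+1})$. Each such pair is treated by a zig-zig, which demotes $u_i$ and buries it by Lemma \ref{lem splay}. Only $u_k$ can be demoted in another way. At most $k/2+1$ of the $u_i$ are not demoted. By Lemma \ref{lem splay}, after removing the smallest of these, the others form a chain, possibly empty. Thus, with at most two exceptions, the nodes of the chain are buried or belong to a chain of length at most $k/2$. The claim follows by induction on $k$.

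Consider now any request $x_{t'}>\max J$ with $s<t'\le t$. Let $u_1<\dots<u_k$ be the keys of $J$ touched at that time. They appear in this order on the path from the root, and $k\le h$. Suppose that $u_i$ is demoted and that $1<i<k$. Its partner is then $u_{i+1}$ and all its descendants exceed $u_1$, so it is buried. Apart from the smallest one, the $u_i$ which are not demoted form a chain. Hence at most $3+(2\log_2h+2)$ of the nodes touched at time $t'$ cover $J$ during $[t',t]$. By symmetry, the same holds if $x_{t'}<\min J$.

Finally, let $u$ cover $J$ at some time, but not at time $s$. By that time, $u$ must have been touched after $s$. Let $t'$ be the first time at which this happens. The descendants of $u$ do not change during $[s,t'-1]$. They include all the keys between $u$ and $x_{t'}$, and none of $x_{s+1},\dots,x_{t'-1}$. Since $J$ is not requested, $x_{t'}$ is the first request after time $s$ in the closed interval between $\min J$ and $x_{t'}$. So $t'$ is the time of the first request after $s$ of a key on the search path of $\min J$ in $B_s^+$. There are at most $\Lambda$ such times, and the previous paragraph applies to each of them.
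\end{proof}

We deduce a bound on the depths by reading the requests backwards.

\begin{lemma}\label{lem comparison}
We have $h\le20\Lambda^2\log_2h$.
\end{lemma}

\begin{proof}
Let $v$ be a key of $T_t$. Let $v=v_0<v_1<\dots<v_k$ be the ancestors of $v$ in $B_t^-$ which are at least $v$, so that $k+1\le\Lambda$. Let $s_i$ be the last time up to $t$ at which $v_i$ is requested. Let $J_i$ be the set of keys strictly between $v_i$ and $v_{i+1}$, with $v_{k+1}=\infty$. By the description of search paths in a plain tree, $v_i$ is the most recently requested key of $[v,v_{i+1})$ at time $t$. So no key of $J_i$ is requested during $(s_i,t]$.

Let $u\in J_i$ be an ancestor of $v$ in $\widetilde T_t$. At time $s_i$ the root is $v_i\in[v,u)$, so $u$ is not an ancestor of $v$. Therefore $u$ gains the descendant $v$ at some time $t'\in(s_i,t]$. Since $u\ne x_{t'}$, the node $u$ is promoted at that time. A promoted node gains descendants only on the side opposite to the request. Thus $x_{t'}>u$, and so $x_{t'}>\max J_i$. By Lemma \ref{lem splay}, all the keys of $[v,x_{t'})$ are descendants of $u$ in $\widetilde T_{t'}$. In particular, $u$ covers $J_i$ at time $t'$.

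By Lemma \ref{lem cover}, the key $v$ has at most $\Lambda(2+\Lambda(2\log_2h+5))$ larger ancestors at time $t$. The same bound holds for its smaller ancestors. As $\Lambda\ge1$ and $h\ge2$,
\[
h\le2+2\Lambda\big(2+\Lambda(2\log_2h+5)\big)\le20\Lambda^2\log_2h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th general}]
Lemma \ref{lem comparison} implies that $h=O(\Lambda^2\log(2\Lambda))$, so it suffices to bound $\Lambda$. The sequence of items is deterministic. Hence each $B_s^+$ and each $B_t^-$ is the plain tree of a fixed number $N\le m$ of independent uniform keys.

We use the classical transform of the depths of the external leaves (see for instance \cite{Jab01}). Let $Y_k$ be the sum of $2^{\text{depth}}$ over the $k+1$ external leaves after $k$ insertions, with $Y_0=1$. Given the shapes so far, the $k$-th key replaces a uniform external leaf by two deeper ones. Thus $\E(Y_k)=(1+3/k)\E(Y_{k-1})$, and
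\[
\E(Y_N)=\binom{N+3}3\le4m^3.
\]
A path from the root with $l$ nodes forces $Y_N\ge2^l$. By Markov's inequality and a union bound over the $2m$ trees,
\[
\P\big(\Lambda\ge(A+6)\log_2m\big)\le8m^{-A-2}\le m^{-A},
\]
which completes the proof.
\end{proof}

\end{document}
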